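# Cooperative Network Navigation Without Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile agent with no access to anchors accumulates position error without bound. We prove that cooperation can remove this drift altogether. Agents of any positive density perform independent random walks in $\mathbb R^d$, and each receives one noisy position fix at time zero. Afterwards an agent measures neither range, bearing, nor its own motion. It only notices which agents it meets and exchanges records with them. For $d\ge2$ we construct a causal estimator whose error is bounded uniformly in time, with stretched-exponential tails, even if the network is disconnected at every instant. The dimension is sharp: on the line, with Gaussian steps, the mean squared error is at least of order $\ln t$ for all finite-range relative sensors of bounded Fisher information. In the plane, a group of $N$ agents sustains constant error for $N^{1-\delta}$ steps for every $\delta>0$, and the exponent one is optimal.

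## I. Introduction

Navigation without infrastructure is limited by drift. Measurements of an agent's own motion have errors that add up over time, and measurements between agents are unchanged when the whole network is translated. It is therefore a basic question whether cooperation can keep the position error bounded forever, or can only slow its growth.

Shen, Mazuelas, and Win [1] proposed the joint use of temporal and spatial cooperation and derived the corresponding equivalent Fisher information matrix (EFIM); see also [2]. Their analysis gives lower bounds on the error. It does not determine whether the error of any estimator stays bounded.

Existing scaling laws suggest that the plane is a delicate case. For a fixed team of $N$ robots, linearized covariance analysis gives a squared error that grows at a rate proportional to $1/N$ [3], [4]. In static planar networks, the squared error grows logarithmically with the distance to the anchors [5], [6]. Similarly, synchronization of rotations is possible at low noise on the three-dimensional grid, while $SO(2)$ synchronization is impossible on the planar grid [7].

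On the positive side, simulations of pedestrian dead reckoning show a transition to bounded error when encounters are frequent enough [8], and models for such systems are developed in [9]. Inference of positions from encounters is also considered in [10], [11]. Static random geometric graphs can be reconstructed from adjacency alone when the degrees grow polynomially [12]. To our knowledge, no earlier work proves a time-uniform error bound for a sparse anchor-free mobile network with noisy data.

In this paper we prove such a bound, using only the record of who met whom. The main contributions are as follows.

- We show that drift-free navigation is possible in every dimension $d\ge2$ and at every positive density. The bound concerns the actual error of an explicit estimator, with no small-noise limit. Each agent uses only data that have physically reached it.
- We prove that drift cannot be removed on the line, even with ranging, odometry, and centralized processing.
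- We determine the exponent of the time for which a finite planar group sustains constant accuracy.

Section II describes the model, and Section III states the results. Section IV constructs the estimator, and Section V concludes. The remaining proofs are in the appendices.

*Notation:* $\|\cdot\|$ is the Euclidean norm, $\dagger$ denotes transposition, and $\gamma_u$ is the density of $\mathcal N(0,uI)$. Positive constants $c,C$ may depend on the model and on fixed exponents, but never on times or scales. Given a scale $\ell\ge2$, an event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $C\exp(-\ell^c)$. An intersection of polynomially many such events also holds w.o.p. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\|X\|\le\ell^\varepsilon Y$ w.o.p. for every fixed $\varepsilon>0$. In proofs, $\varepsilon$ is sufficiently small and the scale is sufficiently large.

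## II. Problem Formulation

This section introduces the network, the available data, and the probabilistic facts used later.

### A. Network Setting

We use a discrete-time version of the mobile geometric graph [13]. Agent $0$, the typical agent, starts at the origin of $\mathbb R^d$. The other agents start at the points of a Poisson process of intensity $\rho>0$. Positions and relative positions are given by
$$p_i^{(n)}=p_i^{(n-1)}+\xi_i^{(n)},\qquad x_i^{(n)}=p_i^{(n)}-p_0^{(n)} .$$
The steps $\xi_i^{(n)}$ are i.i.d. with mean zero, a bounded density, and $\mathbb E\,e^{c\|\xi\|}<\infty$. After a linear change of coordinates, their covariance is $I$. This covers the Gaussian random walk simulated in [1], as well as walks of bounded speed.

There are no anchors. At time zero, agent $i$ receives a fix $y_i^{(0)}=p_i^{(0)}+\zeta_i$. The errors $\zeta_i$ are i.i.d., independent of the motion, and have mean zero and an exponential moment.

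### B. Measurement and Communication Models

Let $q:\mathbb R^d\to[0,1]$ be even and measurable, vanish outside a ball of radius $r$, and satisfy $Q:=\int q>0$. Given the trajectories, each pair $\{i,j\}$ has a *contact* at time $n\ge1$ with probability $q(p_i^{(n)}-p_j^{(n)})$, independently of everything else. The contact indicator is denoted by $z_{ij}^{(n)}$.

Agents have distinct names that carry no position information. At a contact at time $n$, the two agents exchange their names and everything they knew at time $n-1$. No other communication takes place.

Write $(i,m)\to(j,n)$ if there are agents $i=i_m,i_{m+1},\dots,i_n=j$ such that, for each $k$, the agents $i_{k-1}$ and $i_k$ are equal or have a contact at time $k$. The *record* of agent $j$ at time $n$ contains, for every $(i,m)\to(j,n)$, the fix of $i$ and its contacts up to time $m$.

### C. Probabilistic Tools

We use the Mecke formula [14] and the following standard facts.

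**(P1)** For every $n$, the points $x_i^{(n)}$, $i\ne0$, form a Poisson process of intensity $\rho$. Given these points, all steps of all agents, both before and after $n$, and all fix errors are independent with their original laws. This follows from the marking and mapping theorems [14], since translations preserve Lebesgue measure. Bernstein's inequality for Poisson sums then gives, for deterministic bounded integrable $\varphi$,
$$\sum_i\varphi(x_i^{(n)})-\rho\int\varphi\ \prec\ \|\varphi\|_{L^2}+\|\varphi\|_{L^\infty}.\tag{1}$$

**(P2)** Suppose that independent steps or fix errors $\xi_k$ are revealed in turn, and that each scalar $a_k$ is determined before $\xi_k$ is revealed. The exponential supermartingale gives
$$\mathbb P\Big\{\Big\|\sum a_k\xi_k\Big\|>\lambda\sqrt v,\ \ \sum a_k^2\le v\Big\}\le Ce^{-c\lambda}.$$

**(P3)** Let $f_u$ be the density of a sum of $u$ steps, and $\tilde f_u$ the density of the difference of two independent such sums. The local Edgeworth expansion [15, Thm. 19.2] gives
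$$\sup|f_u-\gamma_u|\le Cu^{-(d+1)/2},\qquad \sup|\tilde f_u-\gamma_{2u}|\le Cu^{-(d+2)/2}.$$
The second bound uses the vanishing third moments of a symmetric law.

**(P4)** Martingale differences satisfy $\|\sum X_k\|_{L^p}\le p\,(\sum\|X_k\|_{L^p}^2)^{1/2}$ for $p\ge2$, by the inequalities of Burkholder [16] and Minkowski.

**Lemma 1.** Let $d\ge2$ and $\varepsilon>0$. Consider the nonnegative times within $\ell^3$ of a given time. Call an agent *near* if it is within $\ell^4$ of agent $0$ at one of these times. W.o.p., the following hold for all such times $m<m'$.

(a) Every near agent satisfies $\|p_i^{(m')}-p_i^{(m)}\|\le\ell^\varepsilon\sqrt{m'-m}$.

(b) At each of these times, every unit ball within distance $\ell^3$ of agent $0$ contains at most $\ell^\varepsilon$ agents.

(c) If $m'-m\ge\ell^{2\varepsilon}$, every near agent has contacts with at least $\ell^{-\varepsilon}(m'-m)$ distinct agents during $(m,m']$.

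*Proof:* See Appendix A. ∎

## III. Fundamental Limits of Long-Term Navigation

We first state the achievability results and then the converse.

### A. Achievability

**Theorem 1.** Let $d\ge2$ and $\rho>0$. There is a randomized estimator $\hat p^{(t)}$, computed from the record of agent $0$ at time $t$, such that
$$\mathbb P\big\{\|\hat p^{(t)}-p_0^{(t)}\|>\lambda\big\}\le C\exp(-\lambda^c)\qquad\text{for all }t\ge0,\ \lambda>0.\tag{2}$$
In particular, $\sup_t\mathbb E\|\hat p^{(t)}-p_0^{(t)}\|^2<\infty$.

*Proof:* See Section IV. ∎

**Remark 1.** Without cooperation, the mean squared error (MSE) in this model is at least $dt$. The theorem has three further consequences.

- *There is no critical density.* It applies when $\rho Q$ is so small that most agents are isolated at each instant.
- *The choice of sensors does not affect boundedness.* Additional data can be ignored, so (2) also holds for agents with ranging and inertial sensors of any quality.
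- *Little calibration is needed.* The estimator depends on the model only through $\rho$, $Q$, and the step covariance.

The estimator is local, which gives a version for finite networks.

**Corollary 1.** Let $d=2$ and $0<\delta\le1$. Delete all agents that start farther than $R\ge1$ from agent $0$. There is an estimator for which (2) holds for all $t\le R^{2-\delta}$, with constants independent of $R$.

*Proof:* See Appendix D. ∎

### B. Converse

For the converse we allow general sensors. Call a measurement model *regular* if it has the following properties.

- The measurements are independent given the trajectories.
- The law of the intra-node measurement of agent $i$ at time $n$ depends only on $\xi_i^{(n)}$.
- The law of the inter-node measurement of $\{i,j\}$ at time $n$ depends only on $p_i^{(n)}-p_j^{(n)}$, and is constant outside the ball of radius $r$.
- Both families of laws are differentiable in quadratic mean, with Fisher information at most $\Lambda I$.

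For example, contacts are regular when $\sqrt q$ and $\sqrt{1-q}$ are continuously differentiable.

**Theorem 2.** Suppose that the steps are standard Gaussian and the measurement model is regular. Consider any estimator of $p_0^{(t)}$ that knows all initial positions exactly and all measurements in the network up to time $t$.

(a) In a network of $N$ agents, in any dimension, its MSE is at least $t/((1+\Lambda)N)$.

(b) In the Poisson network with $d=1$, its MSE is at least $c\ln t$ for $t\ge2$.

*Proof:* See Appendix E. ∎

**Remark 2.** For Gaussian steps and regular contacts, drift-free navigation is therefore possible if and only if $d\ge2$. The network of Corollary 1 has $N\approx\pi\rho R^2$ agents. It sustains constant error for $N^{1-\delta/2}$ steps, and by (a) it cannot do so beyond $O(N)$ steps. Part (a) is a nonlinear counterpart of the growth rate in [3], [4].

### C. Discussion

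The following picture guides the proof. The centroid of the agents in a planar region of radius $\ell$ moves by about $\sqrt\tau/\ell$ in $\tau$ steps. For $\tau\ll\ell^2$, it serves as a virtual anchor. An agent can locate itself by comparing the virtual anchors at radii $2,4,8,\dots$, up to a radius at which the anchor has hardly moved since time zero.

One round of measurements compares two consecutive anchors with an error of order one. Adding these errors over the scales produces the logarithm familiar from static networks. Temporal cooperation allows the comparison to be repeated many times before the anchors move, and the errors then become summable.

The difficulty is that contacts provide no distances, no directions, and no connected graph. The next section extracts the required geometry from the statistics of the motion.

## IV. Construction of the Estimator

Throughout this section, $d\ge2$ and $\eta\in(0,1/100]$ is fixed.

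### A. Spread of Information

Let $D_\ell=\lceil\ell^{1+\eta}\rceil$, and define
$$\mathcal H_\ell(s)=\{i:(i,s)\to(0,s+D_\ell)\}.$$
The following lemma is a weak form of the linear spread of rumors proved for lattice walks by Kesten and Sidoravicius [17].

**Lemma 2.** W.o.p., $\{i:\|x_i^{(s)}\|\le4\ell\}\subseteq\mathcal H_\ell(s)\subseteq\{i:\|x_i^{(s)}\|\le\ell^{1+2\eta}\}$.

*Proof:* See Appendix A. ∎

### B. Coarse Coordinates

For a radius $b\ge2$, we define labels $y_i^{(n)}[b]$ by running the binary splitting rule of spray-and-wait routing [18] backward in time. Put
$$H=\lceil2\log_2b\rceil,\quad W=\sum_{k=0}^{H-1}2^{k+1}\lceil b^\eta\rceil,\quad L=\lceil b^{2+6\eta}\rceil,\quad b'=b^{1+4\eta}.$$

**Definition 1 (Labels).** Set $y_i^{(0)}[b]=y_i^{(0)}$. For $n\ge1$, place unit weight on agent $i$, and call an agent with positive weight a *carrier*. Scan the times $n,n-1,\dots$ in phases $k=0,\dots,H-1$, where phase $k$ covers $2^{k+1}\lceil b^\eta\rceil$ times.

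1. At the start of a phase, all carriers become active.
2. At each time, go through the contacts of the active carriers in a uniformly random order.
3. If the carrier is still active and its partner has weight zero, it gives the partner half of its weight. Both are then inactive for the rest of the phase.

Stop after the last phase or after time $1$, whichever comes first. With final weights $\mu_j$, set
$$y_i^{(n)}[b]=\sum_j\mu_j\,y_j^{(s)}[b'],\qquad s=\max\{n-W-L,\,0\}.\tag{3}$$

The random orders are independent for different $(i,n,b)$ and are drawn by the estimating agent. Every carrier $j$ satisfies $(j,s)\to(i,n)$, so the label can be computed from the record of $i$ at time $n$. Let $\mathcal F_n$ be generated by the fixes, the positions and contacts up to time $n$, and the random orders for labels with time index at most $n$.

**Proposition 1.** For every $n$, with probability at least $1-C\exp(-b^c)$,
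$$\big\|y_i^{(n)}[b]-y_0^{(n)}[b]-x_i^{(n)}\big\|\le b^{4\eta}\quad\text{for all $i$ with }\|x_i^{(n)}\|\le b.$$

*Proof:* See Appendix B. ∎

**Remark 3.** The labels give a local map with the correct orientation and scale, however much time has passed. Proposition 1 does not control their common offset.

At scale $\ell$, we take $b=\ell^{1+2\eta}$ and write $\hat x_i^{(s)}=y_i^{(s)}[b]-y_0^{(s)}[b]$. Then, w.o.p.,
$$\|\hat x_i^{(s)}-x_i^{(s)}\|\le\ell^{5\eta}\qquad\text{for all }i\in\mathcal H_\ell(s).\tag{4}$$

### C. Virtual Anchors

Fix the current time $t$. Let $\chi\ge0$ be smooth, radial, and supported in the unit ball, with $\chi(0)>0$ and $\int\chi=1$. Put $\chi_\ell(x)=\ell^{-d}\chi(x/\ell)$.

**Definition 2 (Virtual anchor).** Let $w_{\ell,i}$ be the probability weights on $\mathcal H_\ell(t-D_\ell)$ that are proportional to $\chi_\ell(\hat x_i^{(t-D_\ell)})$. The virtual anchor at scale $\ell$ is
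$$\bar p_\ell=\sum_iw_{\ell,i}\,p_i^{(t)}.$$

**Lemma 3.** W.o.p., the weights vanish unless $\|x_i^{(t-D_\ell)}\|\le1.1\ell$, and $\|\bar p_\ell-p_0^{(t)}\|\le2\ell$. Moreover, for all $i$ and for each $s\ge0$ with $0\le t-s\le\ell^2$,
$$w_{\ell,i}-\rho^{-1}\chi_\ell(x_i^{(t-D_\ell)})\prec\ell^{5\eta-d-1},\tag{5}$$
$$\sum_iw_{\ell,i}\,p_i^{(s)}-\bar p_\ell\prec\ell^{5\eta-1}\sqrt{t-s},\qquad\sum_iw_{\ell,i}\,\zeta_i\prec\ell^{5\eta-1}.\tag{6}$$

*Proof:* The first two claims follow from (4) and Lemma 1(a).

By Lemma 2 and (4), replacing labels by true relative positions changes $O_\prec(\ell^d)$ values of $\chi_\ell$, each by $O(\ell^{5\eta-d-1})$. By (1), the normalizing sum is therefore $\rho+O_\prec(\ell^{5\eta-1})$. This gives (5).

For (6), first use the ideal weights $\rho^{-1}\chi_\ell(x_i^{(t-D_\ell)})$. Their squares sum to $O_\prec(\ell^{-2})$. By (P1) and (P2), the corresponding sums of $p_i^{(s)}-p_i^{(t)}$ and of $\zeta_i$ are $O_\prec(\ell^{-1}\sqrt{t-s})$ and $O_\prec(\ell^{-1})$. The absolute differences between actual and ideal weights sum to $O_\prec(\ell^{5\eta-1})$. Each displacement involved is $O_\prec(\sqrt{t-s})$, and each fix error is $O_\prec(1)$. ∎

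We now estimate $\bar p_\ell-\bar p_{2\ell}$. Put $\psi=\chi_\ell-\chi_{2\ell}$, and let $G$ be the gradient of its Newtonian potential, so that $\operatorname{div}G=\psi$. Since $\psi$ is radial with integral zero, $G$ vanishes outside the ball of radius $2\ell$. By scaling, its derivatives of order $m$ are $O(\ell^{1-d-m})$. Define
$$u=\lceil\ell^{5/4}\rceil,\quad K=\lceil\ell^{1/4}\rceil,\quad s_k=t-D_\ell-(K-k)u,\quad g=Q\gamma_{2u},$$
and, with $h=x-x'$,
$$F(x,x')=\frac1{2u\rho^2Q}\Big(hh^\dagger-\frac{2\|h\|^2}{d+2}I\Big)\,G\Big(\frac{x+x'}2\Big).\tag{7}$$

For $0\le k<K$, abbreviate $\hat x_i=\hat x_i^{(s_k)}$. Let $\mathcal I_k$ consist of the agents in $\mathcal H_\ell(s_k)\cap\mathcal H_\ell(s_{k+1})$ with $\|\hat x_i\|\le3\ell$. Set
$$T_k=\sum_{i\in\mathcal I_k}(w_{\ell,i}-w_{2\ell,i})\,\hat x_i+\sum_{\substack{i,j\in\mathcal I_k\\ i\ne j}}\Big[z_{ij}^{(s_{k+1})}-g(\hat x_i-\hat x_j)\Big]F(\hat x_i,\hat x_j),\tag{8}$$
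where the second sum is over ordered pairs. Let $\Delta_\ell$ be the projection of $K^{-1}\sum_kT_k$ onto the ball of radius $6\ell$ about the origin. Agent $0$ can compute it at time $t$.

**Proposition 2.** If $s_0\ge0$ and $t\ge D_{2\ell}$, then $\Delta_\ell-(\bar p_\ell-\bar p_{2\ell})\prec\ell^{-1/8}$.

*Proof:* See Appendix C. ∎

**Remark 4.** Formula (8) is a one-step correction in the sense of Le Cam. The first sum is a plug-in estimate. The second compares observed contacts with those predicted by the coarse map. The function (7) is chosen so that this comparison cancels the error of the first sum to leading order, whatever the dependence among the label errors.

### D. Proof of Theorem 1

For $t$ below a sufficiently large constant, output $y_0^{(0)}$. Otherwise, let $\ell_*$ be the smallest power of two that is at least $t^{1/2+5\eta}$. Since $\ell_*^{3/2}=o(t)$, all times used at scales up to $\ell_*$ are nonnegative.

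Let $Y$ be the projection of $\sum_iw_{\ell_*,i}\,y_i^{(0)}$ onto the ball of radius $4\ell_*$ about $y_0^{(0)}$. The estimator is
$$\hat p^{(t)}=Y+\sum_{\ell=2,4,\dots,\ell_*/2}\Delta_\ell .$$

We have $\sqrt t\le\ell_*^{1/(1+10\eta)}$. Hence, w.o.p. at scale $\ell_*$, the projection ball contains $\bar p_{\ell_*}$. Applying (6) with $s=0$ gives
$$Y-\bar p_{\ell_*}\prec\ell_*^{5\eta-1}\sqrt t\le\ell_*^{-4\eta}.$$

It suffices to prove (2) for large $\lambda$. Let $\ell_0$ be the largest power of two not exceeding $\lambda/20$.

Suppose first that $\ell_0\le\ell_*$. Apply Lemma 3 at scale $\ell_0$, Proposition 2 at the dyadic scales in $[\ell_0,\ell_*)$, and the bound on $Y$. The failure probabilities sum to at most $C\exp(-\ell_0^c)$. If none of these bounds fails, telescoping over dyadic $\ell$ gives
$$\|\hat p^{(t)}-p_0^{(t)}\|\le2\ell_0+\sum_{\ell<\ell_0}6\ell+\sum_{\ell\ge\ell_0}\ell^{-1/10}+1\le8\ell_0+C\le\lambda .$$

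If $\ell_0>\ell_*$, use the deterministic bound
$$\|\hat p^{(t)}-p_0^{(t)}\|\le10\ell_*+\|\zeta_0\|+\|p_0^{(t)}\|.\tag{9}$$
Here $10\ell_*\le\lambda/2$ and $\sqrt t\le\lambda^{1/(1+10\eta)}$, so (2) follows from (P2). ∎

## V. Conclusion

We showed that joint temporal and spatial cooperation eliminates navigation drift in two or more dimensions. One initial fix per agent and the record of encounters suffice, at any positive density. Converse bounds show that the dimension and the finite-network exponent are sharp. The results assume independent random-walk mobility and messages of unrestricted size, and the constants were not optimized. Whether bounded error is attainable with a bounded number of bits per contact is not settled here.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1:* Part (b) follows from (P1), Poisson tails, and a covering by polynomially many balls. By the Mecke formula and a union bound over times, it suffices to prove (a) and (c) for one added walker and one time interval. Part (a) is then (P2).

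For (c), condition on the path of the walker and put $\tau=m'-m$. Let $\nu$ be the intensity measure of the Poisson agents, marked with their trajectories and their contacts with the walker. Let $Z$ count the contacts of one such agent during $(m,m']$. By (P3) and $d\ge2$,
$$\int Z\,d\nu=\rho Q\tau,\qquad\int Z^2d\nu\le\rho Q\tau\Big(1+2Q\sum_{k=1}^{\tau}\sup f_k\Big)\le C\tau\ln(\tau+1).$$
The number of distinct Poisson partners is a Poisson variable with mean $\nu\{Z>0\}$. By the Cauchy–Schwarz inequality, this mean is at least $c\tau/\ln(\tau+1)\ge2\ell^{-\varepsilon}\tau\ge2\ell^\varepsilon$. The Poisson lower tail gives (c). ∎

*Proof of Lemma 2:* Trace a chain backward from $(0,s+D_\ell)$. By Lemma 1(a), its distance from agent $0$ grows by at most $2\ell^\varepsilon+r$ per step. This proves the second inclusion.

For the first inclusion, condition on the trajectory of agent $0$ and fix $i$ with $\|x_i^{(s)}\|\le4\ell$. We follow a *courier* that holds the record of $(i,s)$, starting with $i$. We stop as soon as agent $0$ receives that record.

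Put $\tau=\lceil\ell^{\eta/(2d)}\rceil$. Divide time into epochs of $\lceil\ell\rceil$ rounds, each round having $\tau$ steps. At least $c\ell^\eta/\tau$ epochs fit into $D_\ell$ steps. The *destination* of an epoch is the position of agent $0$ at its end.

In each round except the last of an epoch, let $x$ be the position of the courier. Let $x'$ be the point within distance $2\sqrt\tau$ of $x$ that is closest to the destination. Call the round *well started* if, after $\lceil\sqrt\tau\rceil$ steps, the courier has met at least $\tau^{1/4}$ agents that are now within $\sqrt\tau$ of $x$. On the event of Lemma 1, every round we begin is well started.

Given the history of a well-started round, each of these agents ends the round within $\sqrt\tau$ of $x'$ with probability at least $c$, independently, by (P3). Except with probability $\exp(-c\tau^{1/4})$, one of them does so, and it becomes the courier. Each such round reduces the distance to the destination by at least $\sqrt\tau$, or leaves it at most $\sqrt\tau$.

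By Lemma 1(a), that distance is at most $5\ell$ at the start of each epoch. The courier therefore begins the last round within $\sqrt\tau$ of the destination. By (P3), it then contacts agent $0$ at the end of the epoch with conditional probability at least $c\tau^{-d/2}$. The probability that all these attempts are made and fail is at most
$$\exp(-c\ell^\eta\tau^{-1-d/2})\le\exp(-c\ell^{\eta/2}).$$
A union bound over rounds and over $i$ completes the proof. ∎

## Appendix B: Proof of Proposition 1

In this appendix, the scale for w.o.p. statements and for Lemma 1 is $b$. Put $M=2^H\in[b^2,2b^2)$ and note that $W\le8b^{2+\eta}$. Let $\mathcal A=\{i:\|x_i^{(n)}\|\le b\}$, which has polynomial size w.o.p. Let $S_i$ be the final set of carriers for agent $i$, and let $B$ be the closed ball of radius $b^{1+\eta}$ about $p_0^{(n)}$.

*Step 1: The weights spread and keep their centroid.* On the event of Lemma 1, a carrier for $i\in\mathcal A$ is reached through at most $H$ transfers. Until the scan reaches time $n-W$, it therefore stays within
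$$b+(H+1)b^\varepsilon\sqrt W+Hr\le b^{1+\eta}$$
of $p_0^{(n)}$, that is, in $B$.

In a complete phase $k$, each initially active carrier meets at least $2^{k+1}$ distinct agents, by Lemma 1(c). There are fewer than $2^{k+1}$ other carriers, so it makes a transfer. By induction, phase $k$ starts with $2^k$ carriers of equal weight.

Let $\mu^{(m)}$ be the weights after time $m$ has been processed. Keep them constant after the last phase, and let $\mu^{(n+1)}$ be the unit weight on $i$. Telescoping gives
$$p_i^{(n)}-\sum_j\mu_jp_j^{(s)}=\sum_{m=s+1}^n\sum_j\mu_j^{(m)}\xi_j^{(m)}+\sum_{m=s+1}^n\sum_j\big(\mu_j^{(m+1)}-\mu_j^{(m)}\big)p_j^{(m)}.$$
The second sum has norm at most $Hr$.

Given the relative positions at time $n$, the weights $\mu^{(m)}$ depend only on steps after time $m$ and on independent randomness. By (P1), the first sum is thus a martingale in reversed time. Its coefficients satisfy, w.o.p.,
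$$\sum_{m,j}(\mu_j^{(m)})^2\le2H\lceil b^\eta\rceil+L/M\le3b^{6\eta}.$$
Write $e_j=y_j^{(s)}[b']-p_j^{(s)}$. From (3) and (P2),
$$y_i^{(n)}[b]-p_i^{(n)}=\sum_j\mu_je_j+O_\prec(b^{3\eta})\qquad(i\in\mathcal A).\tag{10}$$

If $s=0$, then $\sum_j\mu_je_j=\sum_j\mu_j\zeta_j\prec1$, and the proposition follows. Assume from now on that $s>0$. Then, w.o.p., $\mu$ is uniform on $S_i$ and $|S_i|=M$.

*Step 2: An exchangeable set of agents.* Let $\Omega\in\mathcal F_s$ be the event that the conclusion of the proposition holds for $(b',s)$. Put
$$E=(b')^{4\eta},\qquad v_j=e_j-e_0,\qquad\mathcal C=\{j\ne0:\|x_j^{(s)}\|\le b'\}.$$
On $\Omega$ we have $\|v_j\|\le E$ for $j\in\mathcal C$. We show that all the sets $S_i$ see nearly the same average of $v$.

We use Doeblin's device of splitting off a uniform component. Let $\Xi_j=p_j^{(n-W)}-p_j^{(s)}$, which has the continuous density $f=f_L$. Let $\alpha_j$ be independent uniform variables on $[0,1]$, and define
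$$\mathcal U=\Big\{j\in\mathcal C:\ p_j^{(n-W)}\in B,\ \ \alpha_jf(\Xi_j)\le\min_{x\in B}f\big(x-p_j^{(s)}\big)\Big\}.$$

Condition on $\mathcal F_s$, the trajectory of agent $0$, the set $\mathcal U$, and the positions at time $n-W$ of the agents outside $\mathcal U$. By construction, the positions of the agents in $\mathcal U$ at that time are i.i.d. uniform on $B$.

The carrier sets depend only on the positions at time $n-W$ and on later randomness, and the splitting rule treats agents symmetrically. Hence the conditional law of the multiset $\{S_i:i\in\mathcal A\}$ is unchanged by an independent uniform permutation of $\mathcal U$. After such a permutation, each $S_i\cap\mathcal U$ is a sample without replacement of size at most $M$. The values $v_j$ are fixed by the conditioning.

Let $\bar v$ be the mean of $v$ over $\mathcal U$, or zero if $\mathcal U$ is empty. Hoeffding's inequality for sampling without replacement [19] shows that, w.o.p., either $\Omega$ fails or
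$$\Big\|\sum_{j\in S_i\cap\mathcal U}(v_j-\bar v)\Big\|\le b^\eta\sqrt M\,E\qquad(i\in\mathcal A).\tag{11}$$

*Step 3: Most carriers belong to $\mathcal U$.* Call $j$ *exceptional* if
$$\|\Xi_j\|\le b^\varepsilon\sqrt L\quad\text{and}\quad\alpha_jf(\Xi_j)>\min_{\|x\|\le2b^{1+\eta}}f(\Xi_j+x).$$
Now condition instead on the relative positions at time $n$, the steps and contacts after time $n-W$, and the random orders. These determine the sets $S_i$. By (P1), the pairs $(\Xi_j,\alpha_j)$ remain i.i.d.

By (P3), the oscillation of $f$ on a ball of radius $2b^{1+\eta}$ is at most $Cb^{1+\eta}L^{-(d+1)/2}$. An agent is therefore exceptional with probability at most
$$C(b^\varepsilon\sqrt L)^d\,b^{1+\eta}L^{-(d+1)/2}\le Cb^{d\varepsilon-2\eta}\le b^{-\eta}.$$
By the Chernoff bound, w.o.p. each $S_i$, $i\in\mathcal A$, contains at most $2b^{-\eta}M$ exceptional agents.

On the event of Lemma 1, every $j\in S_i\setminus\{0\}$ lies in $B$ at time $n-W$ and satisfies
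$$\|\Xi_j\|\le b^\varepsilon\sqrt L,\qquad\|x_j^{(s)}\|\le b^{1+\eta}+2b^\varepsilon\sqrt{W+L}\le b'.$$
Thus $j\in\mathcal C$, and $j\in\mathcal U$ unless $j$ is exceptional.

*Step 4: Recursion.* By Step 3 and (11), w.o.p. either $\Omega$ fails or
$$\Big\|M^{-1}\sum_{j\in S_i}v_j-\bar v\Big\|\le Cb^{-\eta}E\qquad(i\in\mathcal A).$$
In the latter case, subtract (10) for agent $0$ from (10) for agent $i$. The common term $e_0+\bar v$ cancels. The remainder has norm at most
$$b^{3\eta+\varepsilon}+Cb^{3\eta+16\eta^2}\le b^{4\eta}.$$

The failure probability $\pi(b,n)$ therefore satisfies
$$\pi(b,n)\le Ce^{-b^c}+\pi(b',s)\mathbf 1\{s>0\},$$
where the constants do not depend on $b$ or $n$. Iterating gives $\pi(b,n)\le C\sum_{k\ge0}\exp(-b^{c(1+4\eta)^k})\le C'\exp(-b^c)$. ∎

## Appendix C: Proof of Proposition 2

By Lemma 3, $\|\bar p_\ell-\bar p_{2\ell}\|\le6\ell$ w.o.p., so the projection does not increase the error. For a fixed $k$, write $x_i=x_i^{(s_k)}$ and $e_i=\hat x_i-x_i$. By Lemma 2, (4), and Lemma 1(a), w.o.p. $\mathcal I_k$ equals the $\mathcal F_{s_k}$-measurable set
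$$\mathcal J_k=\{i:\|x_i\|\le4\ell,\ \|\hat x_i\|\le3\ell\}.$$
Moreover, $|\mathcal J_k|\prec\ell^d$, and w.o.p. $\|e_i\|\le\ell^{5\eta}$ whenever $\|x_i\|\le4\ell$.

*Step 1: The plug-in term.* Put $\omega_i=w_{\ell,i}-w_{2\ell,i}$. Since $t-s_k\le C\ell^{3/2}$, the relevant agents move by $O_\prec(\ell^{3/4})$ during $[s_k,t]$. By Lemma 3, $\omega$ is w.o.p. supported in $\mathcal J_k$, and
$$\omega_i=\rho^{-1}\psi(x_i)+O_\prec(\ell^{-d-1/4}).$$
As $\sum\omega_i=0$, we have $\sum\omega_ix_i=\sum\omega_ip_i^{(s_k)}$. Hence (6) gives
$$\sum_i\omega_i\hat x_i=\bar p_\ell-\bar p_{2\ell}+\frac1\rho\sum_{i\in\mathcal J_k}\psi(x_i)e_i+O_\prec(\ell^{5\eta-1/4}).\tag{12}$$

*Step 2: Linearizing the correction.* Given $\mathcal F_{s_k}$, the contact indicator in (8) has mean $\kappa(x_i-x_j)$, where $\kappa=q*\tilde f_u$. Since $q$ is even, (P3) and a second-order Taylor expansion give
$$\sup|\kappa-g|\le Cu^{-d/2-1}.$$

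Call a pair *short* if $\|x_i-x_j\|\le\ell^\varepsilon\sqrt u$, and *long* otherwise. For long pairs, $\kappa$, $g$, and $\nabla g$ are $O(\exp(-\ell^c))$, by (P2) and Gaussian decay. The same holds at the label differences, because $\ell^{5\eta}\le\sqrt u$. In particular, w.o.p. no long pair in $\mathcal J_k$ has a contact at time $s_{k+1}$. Long pairs may thus be removed from or added to the sums below at negligible cost.

W.o.p., each agent of $\mathcal J_k$ is in at most $\ell^{C\varepsilon}u^{d/2}$ short pairs. For a short pair,
$$\|F(\hat x_i,\hat x_j)\|\le\ell^{C\varepsilon+1-d},\qquad\|F(\hat x_i,\hat x_j)-F(x_i,x_j)\|\le\ell^{C\varepsilon+5\eta+1-d}u^{-1/2}.$$
Derivatives of $g$ of order $m$ are $O(u^{-(d+m)/2})$. Taylor's formula therefore gives
$$\big[\kappa(x_i-x_j)-g(\hat x_i-\hat x_j)\big]F(\hat x_i,\hat x_j)=-F(x_i,x_j)\nabla g(x_i-x_j)^\dagger(e_i-e_j)+O\big(\ell^{C\varepsilon+10\eta+1-d}u^{-d/2-1}\big).$$
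The remainders sum to $O(\ell^{C\varepsilon+10\eta+1}/u)$. Since $F$ is symmetric and $\nabla g$ is odd,
$$\sum_{i\ne j\in\mathcal J_k}\big[\kappa(x_i-x_j)-g(\hat x_i-\hat x_j)\big]F(\hat x_i,\hat x_j)=-\sum_{i\in\mathcal J_k}A_ie_i+O_\prec(\ell^{10\eta-1/4}),\tag{13}$$
where
$$A_i=2\sum_{j\ne i}F(x_i,x_j)\nabla g(x_i-x_j)^\dagger .$$

In $A_i$ we may sum over all agents $j$. Indeed, if $j\notin\mathcal J_k$, then $\|x_j\|\ge3\ell-\ell^{5\eta}$. A nonzero term requires $\|x_i+x_j\|\le4\ell$, so any such pair is long and has $\|x_j\|\le8\ell$.

*Step 3: Evaluating $A_i$.* For fixed $x$, the function $x'\mapsto F(x,x')\nabla g(x-x')^\dagger$ is bounded in norm by
$$C\ell^{1-d}u^{-(d+1)/2}e^{-\|x-x'\|^2/(8u)}.$$
Since $d\ge2$, its $L^2$ and $L^\infty$ norms are $O(\ell^{1-d}/u)$. By (1) and the Mecke formula, simultaneously for $i\in\mathcal J_k$,
$$A_i=2\rho\int F(x_i,x_i-h)\nabla g(h)^\dagger dh+O_\prec(\ell^{-d-1/4}).$$

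Expand $G(x_i-h/2)$ to first order in $h$. The constant term integrates to zero by parity, and the remainder contributes $O(\ell^{-d-1}\sqrt u)$. For the linear term, integration by parts and $\int hh^\dagger g=2uQI$ give, for coordinate indices $a,b,c,m$,
$$\int\Big(h_ah_b-\frac{2\|h\|^2}{d+2}\delta_{ab}\Big)h_c\,\partial_mg(h)\,dh=-2uQ\,(\delta_{ma}\delta_{bc}+\delta_{mb}\delta_{ac}-\delta_{mc}\delta_{ab}).$$
The linear term thus contributes
$$\rho^{-1}\big(\delta_{am}\operatorname{div}G+\partial_aG_m-\partial_mG_a\big)(x_i)$$
to the $(a,m)$ entry. The last two terms cancel because $G$ is a gradient. Consequently
$$A_i=\rho^{-1}\psi(x_i)I+O_\prec(\ell^{-d-1/4}).$$

The label errors in (12) and (13) now cancel, and we obtain
$$T_k=\bar p_\ell-\bar p_{2\ell}+N_k+O_\prec(\ell^{10\eta-1/4}),\tag{14}$$
where
$$N_k=\sum_{\text{short }(i,j)\text{ in }\mathcal J_k}\big[z_{ij}^{(s_{k+1})}-\kappa(x_i-x_j)\big]F(\hat x_i,\hat x_j).$$

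*Step 4: Averaging the noise.* Redefine $N_k$ to be zero unless, at time $s_k$, the label bound and the occupancy bound of Lemma 1(b) hold for the agents within $4\ell$ of agent $0$. This event belongs to $\mathcal F_{s_k}$ and holds w.o.p. The $N_k$ are martingale differences: $N_k$ is $\mathcal F_{s_{k+1}}$-measurable and has mean zero given $\mathcal F_{s_k}$.

Condition on $\mathcal F_{s_k}$ and reveal the agents of $\mathcal J_k$ one at a time. For each agent, reveal its position at time $s_{k+1}$ and the independent uniform variables that decide its contacts with earlier agents. Resampling the variables of agent $i$ changes $N_k$ by at most
$$\ell^{C\varepsilon+1-d}(Z_i+Z_i'),$$
where $Z_i$ and $Z_i'$ count its contacts in short pairs before and after resampling.

Given the new position of $i$, the count $Z_i$ is a sum of at most $\ell^{C\varepsilon}u^{d/2}$ independent indicators. Each has mean $O(u^{-d/2})$, by (P3). For $p=\ell^\varepsilon$, it follows that $\|Z_i\|_{L^p}\le\ell^{C\varepsilon}$, and likewise for $Z_i'$.

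Apply (P4) first to the Doob martingale over agents, and then to the sum over $k$. This gives
$$\|N_k\|_{L^p}\le\ell^{C\varepsilon+1-d/2}\le\ell^{C\varepsilon},\qquad\Big\|\frac1K\sum_kN_k\Big\|_{L^p}\le\ell^{C\varepsilon}K^{-1/2}.$$
By Markov's inequality, the average exceeds $e$ times this bound with probability at most $e^{-p}$. Since $\varepsilon$ is arbitrary, $K\ge\ell^{1/4}$, and $10\eta-1/4<-1/8$, the proposition follows from (14). ∎

## Appendix D: Proof of Corollary 1

Take $\eta=\delta/100$, and run the same estimator in the finite and infinite networks with shared randomness. By (9), we may assume that $R$ is large. By (P2) and the Mecke formula, both of the following hold up to time $t\le R^{2-\delta}$, except with probability $C\exp(-R^c)$.

- Every retained agent moves at most $R^\eta\sqrt\tau$ in each interval of length $\tau$.
- No deleted agent enters the disk of radius $R/2$ about the origin.

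Every contact list inspected by the estimator is reached in three stages. We follow agent $0$ backward, then a chain of at most $D_{\ell_*}$ steps, and then the transfers in the recursion (3). The recursion passes from $b$ to $b'$ at a positive time only if $b^2\le t$. A chain therefore contains $O(\ln^2R)$ transfers.

By induction along the chain, every inspected contact list belongs to an agent located within
$$R^{2\eta}t^{1/2+6\eta}\le R^{1-\delta/2+14\eta}\le R/4$$
of the origin. All its partners are retained. The two estimators thus coincide on the event above.

This proves (2) for $\lambda\le R^2$. For $\lambda>R^2$, use (9), which also holds in the finite network. ∎

## Appendix E: Proof of Theorem 2

We combine the argument of Van Trees [20] with a logarithmic deformation of Mermin–Wagner type [21].

Condition on the initial positions. Let $v_i^{(n)}$ be bounded real functions of the positions up to time $n-1$, with $v_i^{(0)}=0$ and $v_0^{(t)}=1$. Put $a_i^{(n)}=v_i^{(n)}-v_i^{(n-1)}$. We claim that the conditional MSE is at least $1/\mathcal E$, where
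$$\mathcal E=\mathbb E\sum_{n=1}^t\Big[(1+\Lambda)\sum_i(a_i^{(n)})^2+\Lambda\sum_{\{i,j\}:\,\|p_i^{(n)}-p_j^{(n)}\|\le r}(v_i^{(n)}-v_j^{(n)})^2\Big].\tag{15}$$
The terms correspond to the mobility, temporal, and spatial parts of the EFIM in [1].

Let $X$ be the first coordinate of $p_0^{(t)}$. By density in $L^2$, it suffices to treat a bounded estimator $\hat X$ that uses finitely many measurements. We may then restrict attention to agent $0$ and the finitely many agents involved.

Let $S$ be the score of these measurements in the direction that shifts the first coordinate of each $p_i^{(n)}$ by $v_i^{(n)}$. Let $V=\sum_{i,n}a_i^{(n)}\xi_{i,1}^{(n)}$, where $\xi_{i,1}^{(n)}$ is the first coordinate of the step. The coefficient $a_i^{(n)}$ does not depend on $\xi_i^{(n)}$. Gaussian integration by parts, applied to $X-\mathbb E[\hat X\mid\text{trajectories}]$, therefore gives
$$\mathbb E[(X-\hat X)V]=1-\mathbb E[\hat XS].$$
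The score has mean zero given the trajectories. Hence
$$\mathbb E[(X-\hat X)(V-S)]=1,\qquad\mathbb E(V-S)^2=\mathbb EV^2+\mathbb ES^2\le\mathcal E .$$
The Cauchy–Schwarz inequality proves the claim.

For (a), take $v_i^{(n)}=n/t$. Then $\mathcal E=(1+\Lambda)N/t$.

For (b), put
$$\theta_i^{(n)}=1+t-n+|x_i^{(n-1)}|,\qquad v_i^{(n)}=\max\Big\{0,\ 1-\frac{\ln\theta_i^{(n)}}{\ln t}\Big\}.$$
Then $v_i^{(1)}=0$ and $v_0^{(t)}=1$. Values $v,v'$ arising from $\theta,\theta'$ satisfy
$$(v-v')^2\le(\theta-\theta')^2\,(\theta^{-2}+\theta'^{-2})/\ln^2t .$$
Averaging now over the initial positions as well, (P1) gives
$$\beta_n:=\mathbb E\sum_i(\theta_i^{(n)})^{-2}\le\frac C{1+t-n}.$$

For $n\ge2$, we have $|\theta_i^{(n)}-\theta_i^{(n-1)}|\le1+|\xi_i^{(n-1)}|+|\xi_0^{(n-1)}|$. Applying (P1) at times $n-1$ and $n-2$ bounds the expected first sum in (15) by $C(\beta_n+\beta_{n-1})/\ln^2t$.

For the second sum, condition on the positions at time $n-1$. The function $x\mapsto x^2\,\mathbb P\{|x+\xi-\xi'|\le r\}$, with independent steps $\xi,\xi'$, is bounded and integrable. The Mecke formula then bounds the expected second sum by $C\beta_n/\ln^2t$.

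Summing over $n$ gives $\mathbb E\,\mathcal E\le C/\ln t$. By Jensen's inequality, the MSE is at least $\mathbb E[1/\mathcal E]\ge c\ln t$. ∎

## References

[1] Y. Shen, S. Mazuelas, and M. Z. Win, "Cooperative network navigation: Fundamental limit and its geometrical interpretation," arXiv:1112.3599, 2011.

[2] M. Z. Win, Y. Shen, and W. Dai, "A theoretical foundation of network localization and navigation," *Proc. IEEE*, vol. 106, 2018.

[3] S. I. Roumeliotis and I. M. Rekleitis, "Propagation of uncertainty in cooperative multirobot localization: Analysis and experimental results," *Auton. Robots*, vol. 17, 2004.

[4] A. I. Mourikis and S. I. Roumeliotis, "Performance analysis of multirobot cooperative localization," *IEEE Trans. Robot.*, vol. 22, 2006.

[5] P. Barooah and J. P. Hespanha, "Error scaling laws for linear optimal estimation from relative measurements," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

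[6] Y. Xiong, N. Wu, Y. Shen, and M. Z. Win, "Cooperative localization in massive networks," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[7] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, "Group synchronization on grids," arXiv:1706.08561, 2017.

[8] K. Kloch, G. Pirkl, P. Lukowicz, and C. Fischer, "Emergent behaviour in collaborative indoor localisation: An example of self-organisation in ubiquitous sensing systems," in *Proc. ARCS*, 2011.

[9] G. Kampis, J. W. Kantelhardt, K. Kloch, and P. Lukowicz, "Analytical and simulation models for collaborative localization," *J. Comput. Sci.*, vol. 6, 2015.

[10] J. Whitbeck *et al.*, "From encounters to plausible mobility," arXiv:1006.5398, 2010.

[11] Y.-H. Li, I. Shomorony, and O. Milenkovic, "Positional identifiability from pairwise collision data," arXiv:2605.23073, 2026.

[12] V. Dani, J. Díaz, T. P. Hayes, and C. Moore, "Reconstruction of random geometric graphs: Breaking the Ω(r) distortion barrier," arXiv:2107.14323, 2021.

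[13] Y. Peres, A. Sinclair, P. Sousi, and A. Stauffer, "Mobile geometric graphs: Detection, coverage and percolation," *Probab. Theory Relat. Fields*, vol. 156, 2013.

[14] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge Univ. Press, 2017.

[15] R. N. Bhattacharya and R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*. Wiley, 1976.

[16] D. L. Burkholder, "Sharp inequalities for martingales and stochastic integrals," *Astérisque*, vol. 157–158, 1988.

[17] H. Kesten and V. Sidoravicius, "The spread of a rumor or infection in a moving population," *Ann. Probab.*, vol. 33, 2005.

[18] T. Spyropoulos, K. Psounis, and C. S. Raghavendra, "Spray and wait: An efficient routing scheme for intermittently connected mobile networks," in *Proc. ACM WDTN*, 2005.

[19] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, 1963.

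[20] H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part I*. Wiley, 1968.

[21] N. D. Mermin and H. Wagner, "Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models," *Phys. Rev. Lett.*, vol. 17, 1966.
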